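# Generalized assignment with outliers at makespan 2T, and max-min allocation beyond √k

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saha and Srinivasan showed that the generalized assignment problem with outliers can be solved with the profit target met exactly, cost (1+ε)C and makespan (2+ε)T. We improve the makespan to 2T. This matches the best known factor for the problem without outliers, and it cannot be obtained by rounding their LP. We also improve their guarantee for max-min allocation. For k agents we give a polynomial-time $O(k^\varepsilon)$-approximation, where the best previous ratio in terms of k was $O(\sqrt k)$.

## 1. Results

### 1.1 Generalized assignment with outliers

Job $j$ has profit $\pi_j\ge0$. On machine $i$ it has size $p_{ij}\ge 0$ and cost $c_{ij}\ge0$. A *schedule* assigns some of the jobs to machines. It is a $(\Pi,T,C)$-*schedule* if the assigned jobs have total profit at least $\Pi$, every machine has load at most $T$, and the total cost is at most $C$.

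When a $(\Pi,T,C)$-schedule exists, the following can be found in polynomial time for fixed $\varepsilon>0$.

| | Profit | Makespan | Cost |
|---|---|---|---|
| Shmoys–Tardos [14], if all jobs must be assigned | all jobs | $2T$ | $C$ |
| Gupta–Krishnaswamy–Kumar–Segev [10] | $\Pi$ | $3T$ | $(1+\varepsilon)C$ |
| Saha–Srinivasan [13] | $\Pi$ | $(2+\varepsilon)T$ | $(1+\varepsilon)C$ |
| **This paper** | $\Pi$ | $2T$ | $(1+\varepsilon)C$ |

To my knowledge, [13] was the best previous bound with outliers.

**Theorem 1.** For every $\varepsilon\in(0,1]$, a deterministic algorithm either finds a $(\Pi,\,2T,\,(1+\varepsilon)C)$-schedule or correctly reports that no $(\Pi,T,C)$-schedule exists. It runs in time $N^{O(1/\varepsilon^2)}$, where $N$ is the input length.

The exponent has the same order as in [13]. The cost factor $1+\varepsilon$ cannot be replaced by 1 unless P = NP [10]. Replacing 2 by a smaller constant would improve the Lenstra–Shmoys–Tardos algorithm for unrelated machines [12], a problem open since 1990.

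### 1.2 Max-min allocation

There are $k$ agents and $m$ indivisible items, with additive utilities $u_{ij}\ge0$. The goal is to allocate the items so as to maximize the smallest utility of an agent.

Asadpour and Saberi [1] obtained the ratio $O(\sqrt k\log^3k)$. Saha and Srinivasan [13] improved it to $O(\sqrt{k\log k})$, and Chen, Feng, Hu, Li and Zhang [8] recently reached $O(\sqrt k)$. This matches the integrality gap of the configuration LP [2].

Chakrabarty, Chuzhoy and Khanna [7] obtained $O(m^\varepsilon)$ in polynomial time, but $k^\varepsilon$ only in quasi-polynomial time. As noted in [8], the polynomial-time ratios $O(m^\varepsilon)$ and $O(\sqrt k)$ are incomparable. The next theorem subsumes both, since $m\ge k$ whenever the optimum is positive.

**Theorem 2.** For every fixed $\varepsilon>0$, additive max-min allocation has a randomized polynomial-time $O(k^\varepsilon)$-approximation. It also has a randomized $\operatorname{polylog}(k)$-approximation running in time $k^{O(\log k)}N^{O(1)}$.

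The new part of Theorem 2 is a reduction to instances with $O(k^7)$ items. The algorithm of [7] is then used as a black box.

## 2. Proof of Theorem 1

### 2.1 The obstacle and the approach

The algorithm of [13] guesses the expensive assignments and then rounds the natural LP. The following example shows that such a rounding cannot reach makespan $2T$, even if it may lose any constant factor in cost.

Take $T=1$, integers $K\ge2$ and $L\ge1$, machines $1,\dots,L+1$, and jobs $a_0,\dots,a_L$ of size 1.

- Job $a_\ell$ can run on machine $\ell+1$ at cost 1. For $\ell\ge1$ it can also run on machine $\ell$ at cost 0.
- Each machine $\ell\le L$ has a private job of size $\gamma=1/(KL)$ and cost 0.
- All profits equal $K$, and $\Pi=2LK+1$.

The LP assigns all private jobs. It puts a fraction $1/K+\ell\gamma$ of $a_\ell$ on machine $\ell+1$ and, for $\ell\geq 1$, the rest on machine $\ell$. This has profit $\Pi$, loads at most 1, and cost at most $C:=2(L+1)/K$.

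An integral schedule of profit at least $\Pi$ contains every job. If its makespan is at most 2, each $a_\ell$ must be on machine $\ell+1$, so its cost is $KC/2$. For large $L$, no single assignment is expensive relative to $C$.

Our algorithm instead goes through the jobs in order of decreasing profit. It maintains a polynomial-size list of guesses for the set of jobs that a fixed feasible schedule selects among the first $t$. The key is Lemma 6: a suitably chosen guess is either within constant distance of the truth, or it yields enough surplus profit to pay for rounding. We can therefore discard all but $n+1$ guesses after each step.

### 2.2 Conventions

Delete all pairs with $p_{ij}>T$ or $c_{ij}>C$, and call the remaining pairs $(i,j)$ *edges*. If $T=0$ or $C=0$, we may now reset that bound to 1. So, after scaling, assume $T=1$ and $C>0$. Put
$$\delta=\varepsilon/4,\qquad \eta=\delta^2/3,\qquad R=\lceil 7/\delta^2\rceil .$$
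An edge is *big* if $p_{ij}>3/4$, and *cheap* if $c_{ij}\le\delta C$.

A *fractional schedule* is a nonnegative vector $x$ on the edges with $y_j(x):=\sum_i x_{ij}\le1$ for every job $j$. Schedules are the integral ones. Write $c(x)=\sum c_{ij}x_{ij}$. For job weights $q$, write $q(x)=\sum_jq_jy_j(x)$. For a set $S$ of jobs, write $\pi(S)=\sum_{j\in S}\pi_j$.

Machine $i$ is *regular* for a fractional schedule $v$ if
$$\sum_j\min(p_{ij},\tfrac34)\,v_{ij}\le1\qquad\text{and}\qquad\sum_{j:\,p_{ij}>3/4}v_{ij}\le1 .$$
We call these two sums the *truncated load* and the *big mass*. In an integral schedule, every machine of load at most 1 is regular.

Machine $i$ is *pinned* for $v$ if there are a set $F$ of at most 8 jobs and a number $r\in\{0\}\cup\{p_{ij}\}_j$ such that
$$v_{ij}=0\ \text{ whenever } j\notin F,\ p_{ij}>r,\qquad\text{and}\qquad \sum_{j\in F}p_{ij}+r+\sum_{j\notin F}p_{ij}v_{ij}\le2 .$$
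We use the following sufficient condition.

> **(P)** In an integral schedule, suppose that for some $s\ge0$ machine $i$ has load at most $2-s$ and holds at most 8 jobs larger than $s$. Then $i$ is pinned.

To see this, let $F$ consist of the jobs on $i$ larger than $s$. Let $r$ be the largest size of another job on $i$, or 0 if there is none.

Call $v$ *safe* if every machine is regular, except for at most two pinned machines. Enumerating those machines and their pairs $(F,r)$ expresses the safe vectors as a union of $N^{O(1)}$ explicit polytopes.

### 2.3 Rounding

**Lemma 3.** Let $v$ be safe, and let $S$ be a set of jobs with $\sum_{j\in S}(1-y_j(v))\le\delta$. Let $0\le q_j\le D$ for all $j$, with $q_j=D$ for $j\in S$. In polynomial time we can find a schedule $X$ of makespan at most 2 that assigns all of $S$ and satisfies
$$c(X)\le \frac{c(v)}{1-\delta},\qquad q(X)\ge q(v)-D .$$

*Proof.* **Slots.** We use the construction of Shmoys and Tardos [14]. On a regular machine $i$, sort the jobs by nonincreasing size. Pour their masses $v_{ij}$ into consecutive slots of capacity 1, splitting a job when a slot fills. On a pinned machine, give each job of $F$ its own slot and pour the other jobs in the same way.

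Join each job to the slots that receive some of its mass, keeping the costs $c_{ij}$. Then $v$ becomes a fractional matching in a bipartite graph $H$.

Every matching of $H$ gives a schedule of makespan at most 2:

- On a regular machine, the first slot contributes at most 1. No later slot contains a big job. So a job in slot $\ell+1$ has size at most the truncated load in the full slot $\ell$. The later slots therefore contribute at most 1 in total.
- On a pinned machine, the slots of $F$ contribute at most $\sum_{j\in F}p_{ij}$. The first poured slot contributes at most $r$. The later ones contribute at most $\sum_{j\notin F}p_{ij}v_{ij}$.

**Covering $S$.** Write the fractional matching as the expectation of a random matching $M$. By the union bound, $M$ covers $S$ with probability at least $1-\delta$. Hence some matching $M^*$ covers $S$ and costs at most $c(v)/(1-\delta)$.

If $M$ does not cover $S$, repair it by the Mendelsohn–Dulmage exchange, as follows. Each job of $S$ missed by $M$ is an end of an alternating path in $M\triangle M^*$. Switch $M$ along all these paths. Each switch covers a job of weight $D$ and uncovers at most one job. A job that becomes uncovered is missed by $M^*$, so it is not in $S$.

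The repaired matching covers $S$, its $q$-value has not decreased, and its cost has increased by at most $c(M^*)$. A repair happens with probability at most $\delta$. The expected cost is therefore at most $c(v)+\delta c(M^*)\le c(v)/(1-\delta)$.

**Choosing one matching.** Let $Q$ be the face of the matching polytope of $H$ on which $S$ is covered. Compute a minimum-cost vertex of $\{x\in Q: q(x)\ge q(v)\}$. By the previous step, it exists and costs at most $c(v)/(1-\delta)$.

As usual with one side constraint (compare [3]), this point is a vertex of $Q$ or lies on an edge of $Q$. In the first case, output it. In the second, it is a convex combination of two adjacent matchings. Adjacent matchings differ in a single alternating path or cycle, which here consists of the fractional coordinates.

The $q$-values of the two matchings thus differ by at most $D$, and one of them is at least $q(v)$. Output the cheaper matching. ∎

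### 2.4 The algorithm

Number the jobs so that $\pi_1\ge\dots\ge\pi_n$, and put $\pi_{n+1}=0$. The algorithm has stages $t=0,\dots,n$. All the following definitions refer to stage $t$.

Put
$$D=\pi_{t+1},\qquad q_j=\min(\pi_j,D).$$
Call job $j$ *valuable* if $\pi_j\ge D/2$. For $S\subseteq[t]=\{1,\dots,t\}$, define the affine function
$$\operatorname{val}_S(x)=\pi(S)-D|S|+q(x).$$
If $y_j(x)=1$ on $S$, then $\pi(x)\ge\operatorname{val}_S(x)$. Equality holds if also $y_j(x)=0$ on $[t]\setminus S$.

**Passing sets.** A set $S\subseteq[t]$ *passes* if some safe $v$ satisfies
$$c(v)\le(1+2\delta)C,\qquad\sum_{j\in S}(1-y_j(v))\le\delta,\qquad \operatorname{val}_S(v)\ge\Pi+D .$$
This can be tested with $N^{O(1)}$ linear programs. If $S$ passes, Lemma 3 gives a schedule with profit at least $\Pi$, makespan at most 2, and cost at most
$$\frac{1+2\delta}{1-\delta}\,C\le(1+\varepsilon)C.$$
So it suffices to find a passing set at some stage.

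**Plausible sets.** For a big edge $(i,j)$, let
$$A(i,j)=\{a:\ (i,a)\text{ is an edge and } 1-p_{ia}\le2(1-p_{ij})\}.$$
Every $a\in A(i,j)$ has $p_{ia}>1/2$. Each cheap big edge $(i,j)$ with $j$ valuable has a *stability inequality*
$$\sum_{a\in A(i,j)}x_{ia}\le y_j(x). \tag{1}$$

A set $S\subseteq[t]$ is *plausible* if some fractional schedule $x$ satisfies the following conditions.

1. Every machine $i$ has $\sum_jp_{ij}x_{ij}\le1$ and $\sum_{j:\,p_{ij}>1/2}x_{ij}\le1$.
2. We have $c(x)\le C$ and $\pi(x)\ge\Pi$.
3. We have $y_j(x)=1$ on $S$ and $y_j(x)=0$ on $[t]\setminus S$.
4. There is one *exceptional vertex*, a machine or a job, such that the stability inequalities hold for all edges not incident to it.

This can be tested with one linear program for each choice of exceptional vertex.

**Algorithm.** Start with $\mathcal C_0=\{\emptyset\}$. For $t=0,\dots,n$:

- If some $S\in\mathcal C_t$ passes, output the resulting schedule and stop.
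- Otherwise, for each cardinality, keep one plausible set $S\in\mathcal C_t$ of that cardinality with the largest $\pi(S)$, if there is one.
- If $t<n$, let $\mathcal C_{t+1}$ consist of all $S'\subseteq[t+1]$ with $|S'\triangle S|\le2R$ for some kept set $S$.

If no set ever passes, report that no $(\Pi,T,C)$-schedule exists.

Each list has at most $(n+1)^{2R+1}$ members, so the running time is $N^{O(1/\varepsilon^2)}$.

### 2.5 Analysis

Fix a $(\Pi,1,C)$-schedule $z$. Let $Z=Z_t$ be the set of jobs in $[t]$ that $z$ assigns. Then $\operatorname{val}_Z(z)=\pi(z)\ge\Pi$.

**In Lemmas 4–6, assume that $Z$ does not pass at stage $t$.**

**Lemma 4.** The set $Z$ is plausible.

*Proof.* The schedule $z$ satisfies conditions 1–3. Suppose it violates the stability inequality of an edge $(i,j)$. The left side of (1) is 0 or 1, so $j$ is unassigned and machine $i$ holds some $a\in A(i,j)$.

Put $s=1-p_{ij}$. The jobs on $i$ other than $a$ have total size at most $2s$, so at most one of them is larger than $s$. Add $j$ to machine $i$. Its load is now at most $2-s$, and it holds at most three jobs larger than $s$. By (P), it is pinned.

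If $z$ violated the inequalities of two vertex-disjoint edges, we could make both additions. The result would be safe and would cost at most $(1+2\delta)C$. Both added jobs are valuable, so $\operatorname{val}_Z$ would increase by at least $D$. Then $Z$ would pass.

Hence the violated edges pairwise intersect. In a bipartite graph such edges have a common vertex, which gives condition 4. ∎

Call machine $i$ *occupied* if $z$ uses a big edge at $i$. The job on that edge is unique; denote it by $b_i$. Classify each edge $(i,a)$ as follows.

- It is a *swap edge* if $i$ is occupied and $a\in A(i,b_i)$.
- It is an *absorbing edge* if $i$ is unoccupied and $p_{ia}>7/8$.
- Otherwise it is an *exit edge*.

Form a digraph on the jobs, with an arc $a\to b_i$ of length $c_{ia}$ for each swap edge $(i,a)$. Let $\operatorname{dist}(a)$ be the distance from the set $[t]\setminus Z$ to $a$, possibly infinite.

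**Lemma 5.** Every exit edge $(i,a)$ satisfies $\operatorname{dist}(a)+c_{ia}>\delta C$.

*Proof.* Suppose not. Take a shortest simple path $a_0,a_1,\dots,a_L=a$ with $a_0\in[t]\setminus Z$. For $\ell\ge1$ write $a_\ell=b_{i_\ell}$. The machines $i_\ell$ are distinct.

Modify $z$ by putting $a_{\ell-1}$ on $i_\ell$ in place of $a_\ell$, for each $\ell\geq 1$. Then add $a$ to machine $i$. The new schedule assigns all jobs of $z$, together with $a_0$. Its cost is at most $(1+\delta)C$, and its $\operatorname{val}_Z$ is at least $\Pi+D$.

Replacing a big job by another job increases neither the truncated load nor the big mass. So every machine other than $i$ is regular. We check that $i$ is pinned.

*If $i$ is unoccupied,* it is none of the $i_\ell$, and $p_{ia}\le7/8$. Its new load is at most $2-1/8$, and it holds at most $7+1$ jobs larger than $1/8$. So (P) applies.

*If $i$ is occupied,* put $s=1-p_{i,b_i}$. Since $(i,a)$ is not a swap edge, $p_{ia}<1-2s$. The machine now holds $a$, one job that is $b_i$ or its replacement, and other jobs of total size at most $s$. Its load is at most $(1-2s)+1+s=2-s$, and at most two of its jobs are larger than $s$. Again (P) applies.

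The new schedule is therefore safe, and $Z$ passes. This is a contradiction. ∎

**Lemma 6.** Let $S\subseteq[t]$ be plausible, with $|S|=|Z|$ and $\pi(S)\ge\pi(Z)$. If $|S\setminus Z|\ge R$, then $S$ passes.

*Proof.* Let $x$ witness that $S$ is plausible, and put $B=S\setminus Z$. We first insert almost all of $B$ into $z$ fractionally, along the edges used by $x$. We then mix a small multiple of the result into $x$.

**Step 1: a large flow.** Build a network on the jobs, a source and a sink, with the following arcs:

- source $\to j$, of capacity 1, for each $j\in B$;
- $a\to b_i$, of capacity $x_{ia}$, for each swap edge $(i,a)$;
- $a\to$ sink, of capacity $x_{ia}$, for each absorbing edge $(i,a)$;
- $j\to$ sink, of infinite capacity, for each job $j$ that is not valuable.

We claim that the maximum flow value $f$ satisfies
$$f\ge|B|-3/\delta. \tag{2}$$

Consider a cut of finite capacity, and let $U$ be the set of jobs on its source side. All jobs in $U$ are valuable. The capacity of the cut is $|B\setminus U|+\operatorname{out}(U)$, where $\operatorname{out}(U)$ is the capacity of the arcs leaving $U$.

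Define
$$\varphi(a)=\max\Bigl\{0,\ 1-\frac{\operatorname{dist}(a)}{\delta C}\Bigr\}.$$
Then $\varphi=1$ on $B$. For a swap edge $(i,a)$, the triangle inequality gives $\varphi(a)\le\varphi(b_i)+c_{ia}/(\delta C)$. For an exit edge, Lemma 5 gives $\varphi(a)\le c_{ia}/(\delta C)$.

Apply these bounds to the edges $(i,a)$ with $a\in U$, except that for edges whose arcs leave $U$ we use $\varphi(a)\le1$. This gives
$$\sum_{a\in U}\varphi(a)y_a(x)\ \le\ \operatorname{out}(U)+\frac{c(x)}{\delta C}+\sum_{i:\,b_i\in U}\varphi(b_i)\,\mu_i, \tag{3}$$
where $\mu_i=\sum_{a\in A(i,b_i)}x_{ia}$. By condition 1, $\mu_i\le1$.

The edges $(i,b_i)$ are big and form a matching. At most $1/\delta$ of them are not cheap, since $c(z)\le C$. At most one of them meets the exceptional vertex. For all the others with $b_i\in U$, stability gives $\mu_i\le y_{b_i}(x)$. So the right side of (3) is at most
$$\operatorname{out}(U)+\frac2\delta+1+\sum_{i:\,b_i\in U}\varphi(b_i)y_{b_i}(x).$$

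The jobs of $B$ are unassigned in $z$, so none of them is a $b_i$. Each has $\varphi(j)y_j(x)=1$. So the left side of (3) is at least
$$|B\cap U|+\sum_{i:\,b_i\in U}\varphi(b_i)y_{b_i}(x).$$
Therefore $\operatorname{out}(U)\ge|B\cap U|-3/\delta$. The max-flow min-cut theorem now proves (2).

Since $|B|\ge7/\delta^2$ and $\delta\le1/4$, inequality (2) also gives
$$f\ge6/\delta^2=2/\eta. \tag{4}$$

**Step 2: the mixture.** Fix a maximum flow. Let $g_{ia}\le x_{ia}$ be the flow on the arc of the edge $(i,a)$, with $g_{ia}=0$ for exit edges. Let $f_j$ be the flow from the source to $j$, and let $d_j$ be the flow on the infinite-capacity arc leaving $j$. Both are 0 when the arc is absent. Then $\sum_jf_j=f$ and $\sum_jd_j\le f$.

For each occupied machine $i$, put $h_{i,b_i}=\sum_ag_{ia}$, which is at most $\mu_i\le1$. Let $h$ be zero on all other edges. Define
$$w=z-h+g,\qquad v=(1-\eta)x+\eta w .$$
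We have $w\ge0$, and flow conservation gives
$$y_j(w)=y_j(z)+f_j-d_j .$$
Since $f_j>0$ only when $y_j(z)=0$, both $w$ and $v$ are fractional schedules. We show that $v$ witnesses that $S$ passes.

*Cost.* We have $c(w)\le c(z)+c(x)\le2C$. Hence $c(v)\le(1+\eta)C\le(1+2\delta)C$.

*Coverage.* Every job of $S$ is valuable, so $d_j=0$ on $S$. By (2),
$$\sum_{j\in S}(1-y_j(v))=\eta(|B|-f)\le3\eta/\delta=\delta .$$

*Value.* Jobs with $f_j>0$ have $q_j=D$, and jobs with $d_j>0$ have $q_j<D/2$. Thus $q(w)\ge q(z)+fD/2$. Also $\operatorname{val}_S(x)=\pi(x)\ge\Pi$. The hypotheses $|S|=|Z|$ and $\pi(S)\ge\pi(Z)$ give $\operatorname{val}_S(z)\ge\operatorname{val}_Z(z)\ge\Pi$. By (4),
$$\operatorname{val}_S(v)\ge\Pi+\eta fD/2\ge\Pi+D .$$

*Safety.* Every machine is regular for $x$. On an occupied machine, $w$ arises from $z$ by moving mass from the big job to other jobs. That machine is therefore regular for $w$, and by convexity for $v$.

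On an unoccupied machine $i$, put $\nu=\sum_{a:\,p_{ia}>7/8}x_{ia}\le1$. Here $z$ has no big job, and $w$ adds mass at most $\nu$ to $z$. So the big masses of $w$ and $v$ are at most 1.

The truncated load of $w$ is at most $1+3\nu/4$. The truncated load of $x$ is at most $1-\nu/8$, because truncation reduces each size above $7/8$ by at least $1/8$. Since $\eta\le1/7$, the truncated load of $v$ is at most
$$(1-\eta)(1-\nu/8)+\eta(1+3\nu/4)\le1 .$$
So every machine is regular for $v$. ∎

**Proof of Theorem 1.** Any schedule that the algorithm outputs has the stated guarantees. Suppose that a $(\Pi,1,C)$-schedule $z$ exists, but no tested set ever passes. We show by induction that $Z_t\in\mathcal C_t$ for all $t$. This is clear for $t=0$.

Suppose $Z_t\in\mathcal C_t$ with $t<n$. Then $Z_t$ does not pass, so it is plausible by Lemma 4. The algorithm therefore keeps a plausible set $S$ with $|S|=|Z_t|$ and $\pi(S)\ge\pi(Z_t)$.

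This set does not pass either, so Lemma 6 gives $|S\setminus Z_t|\le R-1$. The two sets have equal size, so $|S\triangle Z_t|\le2R-2$. Hence $|S\triangle Z_{t+1}|\le2R$, and $Z_{t+1}\in\mathcal C_{t+1}$.

It follows that $Z_n$ is tested at stage $n$. At that stage $D=0$, so $z$ itself witnesses that $Z_n$ passes. This is a contradiction. ∎

## 3. Proof of Theorem 2

The *value* of an allocation is the smallest utility of an agent. We use three published results.

**(A)** [4, 14] Given a fractional allocation $\xi$, one can compute in polynomial time an integral allocation in which each agent $i$ has utility at least
$$\sum_ju_{ij}\xi_{ij}-\max\{u_{ij}:\xi_{ij}>0\}.$$

**(B)** [7, Theorem 1] For instances with $m$ items and any $\gamma\ge8\log\log m/\log m$, there is an $\tilde O(m^\gamma)$-approximation running in time $m^{O(1/\gamma)}$.

**(C)** [11] There is a polynomial-time $(2k-1)$-approximation.

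The reduction below first bounds each agent's total utility. It then applies importance sampling and a net argument to a support function. That technique is standard in the approximation of zonoids [5] and in coreset constructions [9].

**Lemma 7.** Given an instance with optimum at least 1, one can construct in randomized polynomial time a second instance with the same agents. With probability at least $0.8$, the following all hold.

- The second instance has $O(k^7)$ items.
- Its optimum is at least $1/5$.
- Any allocation of value $\beta$ in it can be converted in polynomial time into an allocation of value at least $\beta-1/(20k)$ in the original instance.

*Proof.* **Step 1: bounding total utilities.** Truncate all utilities at 1. The optimum remains at least 1; let $(A_i)$ be an allocation that attains it.

Call an agent *rich* if its total utility for all items exceeds $6k$. For each rich agent, set utilities to zero one at a time until its total lies in $(5k,6k]$.

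We claim that the optimum is still at least $1/4$. Consider the following allocation.

- A non-rich agent $i$ that has an item of utility at least $1/4$ in $A_i$ receives one such item. These at most $k$ items, and their agents, are set aside.
- Every other non-rich agent $i$ receives half of each item in $A_i$.
- Every rich agent receives a $1/(2k)$ fraction of each item not set aside.

No item is over-allocated. An agent of the second kind has fractional utility at least $1/2$, from items worth less than $1/4$ each. A rich agent has fractional utility at least $(5k-k)/(2k)=2$, from items worth at most 1 each. Applying (A) proves the claim.

We have only decreased utilities, so it suffices to convert allocations back to this modified instance. From now on $u$ denotes its utilities.

**Step 2: sampling.** Put $w_j=\max_iu_{ij}$ and discard the items with $w_j=0$. Then $\sum_jw_j\le6k^2$. Let $\theta=10^{-7}k^{-5}$. Call item $j$ *heavy* if $w_j>\theta$, and *light* otherwise.

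The second instance keeps all heavy items unchanged. It keeps each light item $j$ independently with probability $w_j/\theta$, giving it the utilities
$$\hat u_{ij}=\theta u_{ij}/w_j\le\theta .$$

There are at most $6k^2/\theta$ heavy items. By Markov's inequality, with probability at least $0.9$ at most $60k^2/\theta$ light items are kept. In that event the second instance has $O(k^7)$ items.

For $\lambda\in\mathbb R^k_{\ge0}$ with $\sum_i\lambda_i\le1$, define
$$H(\lambda)=\sum_{j\text{ light}}\max_i\lambda_iu_{ij},\qquad \hat H(\lambda)=\sum_{j\text{ light, kept}}\max_i\lambda_i\hat u_{ij}.$$
The variable $\hat H(\lambda)$ is a sum of independent terms in $[0,\theta]$. Its mean is $H(\lambda)\le6k$, so its variance is at most $6k\theta$. Bernstein's inequality [6] gives
$$\Pr\bigl[\,|\hat H(\lambda)-H(\lambda)|>0.01/k\,\bigr]\le2\exp\Bigl(-\frac{10^{-4}}{13k^3\theta}\Bigr)\le2e^{-76k^2}.$$

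Let $G=10^4k^3$. At most $(G+1)^k\le e^{10k^2}$ of the vectors $\lambda$ have all coordinates in $\frac1G\mathbb Z$. So, with probability at least $0.99$, the error is at most $0.01/k$ at all these grid points.

Assume that both good events occur. In the maximum norm, $H$ is $6k^2$-Lipschitz and $\hat H$ is $60k^2$-Lipschitz. Rounding any $\lambda$ down to the grid therefore gives
$$|\hat H(\lambda)-H(\lambda)|\le\frac{0.01}k+\frac{66k^2}G\le\frac{0.02}k. \tag{5}$$

**Step 3: transferring allocations.** Take an allocation of value $\beta$ in the second instance. Let $d_i$ be the utility that agent $i$ receives from light items. Then $\lambda\cdot d\le\hat H(\lambda)$ for every $\lambda$ in the probability simplex $\Delta$.

Let $\xi$ range over the fractional allocations of the original light items. The minimax theorem and (5) give
$$\max_\xi\min_i\Bigl(\sum_{j\text{ light}}u_{ij}\xi_{ij}-d_i\Bigr)=\min_{\lambda\in\Delta}\bigl(H(\lambda)-\lambda\cdot d\bigr)\ge-\frac{0.02}k .$$
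Find an optimal $\xi$ by linear programming, round it by (A), and keep the allocation of the heavy items. Each agent loses at most $0.02/k+\theta\le1/(20k)$.

The same argument works in the other direction, since (5) is symmetric and $\hat u_{ij}\le\theta$. So the second instance has optimum at least $1/4-1/(20k)\ge1/5$. ∎

**Proof of Theorem 2.** We may assume $\mathrm{OPT}>0$. Then $u_{ij}\le\mathrm{OPT}\le m\,u_{ij}$ for some $i,j$. So one of the polynomially many positive numbers $\tau=2^\ell u_{ij}$, with integer $0\le \ell\le\log_2m$, satisfies $\tau\le\mathrm{OPT}\le2\tau$.

For each candidate $\tau$, divide the utilities by $\tau$ and apply Lemma 7. Abandon the trial if the new instance exceeds the item bound. Otherwise pad it with worthless items up to that bound, run an $\alpha$-approximation from (B), and convert the answer back. Also run (C) on the original instance. Return the best allocation found.

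If $\alpha>2k$, then (C) already gives an $\alpha$-approximation. If $\alpha\le2k$, then with constant probability the correct $\tau$ gives value at least
$$\tau\Bigl(\frac1{5\alpha}-\frac1{20k}\Bigr)\ge\frac\tau{10\alpha}\ge\frac{\mathrm{OPT}}{20\alpha}.$$
Repetition makes the failure probability exponentially small.

The padded instance has $\Theta(k^7)$ items. Taking $\gamma=\varepsilon/8$ in (B) gives $\alpha=O(k^\varepsilon)$ in time $k^{O(1/\varepsilon)}$. If this $\gamma$ is outside the range allowed in (B), then $k$ is bounded in terms of $\varepsilon$, and (C) suffices. Taking the smallest allowed $\gamma$ instead gives $\alpha=\operatorname{polylog}(k)$ in time $k^{O(\log k)}$. ∎
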